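\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{Automorphisms of Partially Commutative Groups:\\ Linearity of the Conjugate-Stabiliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cSt}{\St^{\operatorname{conj}}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ZZ}{\mathbb{Z}}
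\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bs}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
The automorphism group of a partially commutative group $G$ contains the arithmetic
group $\St(L)$ of Duncan, Kazachkov and Remeslennikov, and the larger group
$\cSt(L)=\Conj(G)\rtimes\St(L)$. We decide when $\cSt(L)$ is linear, for every graph
in which no three vertices are separated from one another by their common neighbours,
and when it is virtually arithmetic, for every graph. We also show that
$\Aut(\ZZ^2*\ZZ)$ is not linear, and that the basis-conjugating automorphism group of
a free group of rank at least four embeds in no compact Lie group.
\end{abstract}

\tableofcontents

\subsection*{Glossary of Notation}
\begin{tabular}{lcp{9.3cm}}
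$\G$, $X$, $G$ & --- & a finite graph, its vertices, its partially commutative group\\
$Y^\perp$, $\cl(Y)$, $L$ & --- & orthogonal complement, closure, lattice of closed sets\\
$b(\G)$ & --- & the branching number of $\G$\\
$G(Y)$, $r_Y$ & --- & the subgroup $\la Y\ra$ and the retraction onto it\\
$\iota_g$ & --- & the inner automorphism $h\mapsto g^{-1}hg$\\
$\alpha_C(x)$ & --- & conjugation of the vertices of $C$ by $x$\\
$\Conj(G)$ & --- & the group generated by the $\alpha_C(x)$\\
$\cA_Y$ & --- & the group induced on $G(Y)$ by $\Conj(G)$\\
$\St(L)$, $\cSt(L)$ & --- & the stabiliser and conjugate-stabiliser of $L$\\
$F_n$ & --- & the free group of rank $n$\\
$\Tr$ & --- & the trace of a matrix
\end{tabular}

\section*{Introduction}
Let $G$ be the partially commutative (right-angled Artin) group of a finite graph
$\G$. The main theorem of Duncan, Kazachkov and Remeslennikov \cite{DKR} says that the
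stabiliser $\St(L)\le\Aut(G)$ of the lattice of closed sets is an arithmetic group.
They also show that the conjugate-stabiliser $\cSt(L)$ is the semidirect product
$\Conj(G)\rtimes\St(L)$. We ask how much of the first theorem survives for this larger
group, which often has finite index in $\Aut(G)$.

Further arithmetic groups have since been found by Noskov (see \cite{DR}), but little
seems to be known about linearity once the inner automorphisms are included. The
question goes back to Charney (see \cite{AM1}). Formanek and Procesi \cite{FP} proved
that $\Aut(F_n)$ is not linear for $n\ge3$. Aramayona and Mart\'{\i}nez-P\'erez
\cite{AM1} extended this to graphs with three pairwise non-adjacent vertices, one of
which is dominated by the other two. In the positive direction, $\Aut(F_2)$ is linear
\cite{DFG,Kr}. The group $\Conj(G)$ is itself partially commutative precisely when
$\G$ has no separating intersection of links, or SIL \cite{CRSV,KP}, and it is then
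linear. Its linearity in general is posed as an open question in \cite{AM2}; for free
groups this is a problem of Bardakov \cite[Problem 15.9]{Kou}.

Our results, collected in Theorem \ref{thm:main}, involve two features of the graph:
\emph{dominated edges}, and the \emph{branching number} $b(\G)$ (see Section
\ref{sec:graph}). We show that $\Inn(G)\St(L)$ is linear if and only if there is no
dominated edge. Thus, for example, $\Aut(\ZZ^2*\ZZ)$ is not linear, a case not covered
by \cite{FP,AM1}; and we can list all chordal graphs for which $\Aut(G)$ is linear.
When $b(\G)\le2$, a condition which allows arbitrarily many SILs, we embed $\Conj(G)$
in a compact unitary group and deduce that dominated edges are the only obstruction
to linearity of $\cSt(L)$. When $b(\G)\ge4$ we prove that no such embedding exists.
Finally we find all graphs for which $\cSt(L)$ is virtually arithmetic.

This falls short of deciding linearity of $\cSt(L)$ for all graphs: those with
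$b(\G)\ge3$ and no dominated edge remain open. A positive answer for even one of them
would solve Bardakov's problem in rank three (Lemma \ref{lem:restrict}).

The Heisenberg subgroup used in Section \ref{sec:obstruction} was observed by
Aramayona and Genevois \cite{AG}, and the trace argument we apply to it is a form of
Jacobson's classical lemma on commutators. Lemma \ref{lem:bend} is an equivariant
version of Shalen's leading-coefficient method for amalgams \cite{Sh}; see
\cite{DT,W} for recent uses of that method. That $G$ itself embeds in a compact Lie
group is an observation of Agol.

\section{Preliminaries}
\subsection{Graphs, Closed Subsets and Branching}\label{sec:graph}
Let $\G$ be a finite simple graph with vertex set $X$. For $Y\subseteq X$ let
$Y^\perp$ be the set of vertices which are equal or adjacent to each vertex of $Y$; in
particular $\emptyset^\perp=X$. Put $\cl(Y)=Y^{\perp\perp}$, and let $L$ be the
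lattice of sets $Y$ with $Y=\cl(Y)$. For a single vertex,
$\cl(x)=\{y: x^\perp\subseteq y^\perp\}$. We write $\G\bs S$ for the full subgraph on
$X\bs S$, and call a set of pairwise adjacent vertices a \emph{simplex}.

\begin{defn}
A \emph{dominated edge} is a pair of distinct vertices $x,y$ such that
$x^\perp\subseteq y^\perp\neq X$. The \emph{branching number} $b(\G)$ is the maximum,
over all $S\subseteq X$, of the number of connected components of $\G\bs S$ which meet
$S^\perp$.
\end{defn}

If two vertices of $S^\perp$ lie in different components of $\G\bs S$, then $S$ is
exactly their set of common neighbours. So $b(\G)\ge3$ means that some three vertices
are separated from one another by their common neighbours. This is the configuration
called an FSIL by Sale and Susse \cite{SS}. A SIL requires less: two non-adjacent
vertices such that deleting their common neighbours leaves a component containing
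neither of them.

\subsection{Partially Commutative Groups}
The group $G$ has generators $X$, and relations saying that adjacent vertices commute.
For $Y\subseteq X$ the subgroup $G(Y)=\la Y\ra$ is the group of the full subgraph on
$Y$, and killing $X\bs Y$ defines a retraction $r_Y:G\to G(Y)$. The centre of $G$ is
$G(X^\perp)$. Roots in $G$ are unique, and $G$ is linear over $\ZZ$ \cite{DJ}.

A group is \emph{linear} if it embeds in $\GL(N,k)$ for some $N$ and some field $k$,
and \emph{unitary} if it embeds in some compact unitary group $U(N)$. Both properties
pass to overgroups of finite index, by induction of representations. All
representations below are finite-dimensional.

\subsection{Conjugating Automorphisms and Stabilisers}
Automorphisms act on the right, so $\phi^{-1}\iota_g\phi=\iota_{g^\phi}$. If $x\in X$
and $C$ is a component of $\G\bs x^\perp$, the automorphism $\alpha_C(x)$ sends $y$ to
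$x^{-1}yx$ for $y\in C$ and fixes the other vertices. These maps generate $\Conj(G)$,
which by Laurence \cite{La} consists of all automorphisms sending each vertex to a
conjugate of itself.

The group $\St(L)$ consists of the automorphisms which map $G(Y)$ onto itself for
every $Y\in L$, and $\cSt(L)$ of those which map every such $G(Y)$ onto a conjugate.

\begin{thm}[Duncan, Kazachkov and Remeslennikov \cite{DKR}]\label{thm:DKR}
The group $\St(L)$ is arithmetic and embeds in $\GL(|X|,\ZZ)$. Moreover
$\cSt(L)=\Conj(G)\rtimes\St(L)$.
\end{thm}

\section{Representations of the Conjugate-Stabiliser}
\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $\G$ be a finite graph.
\begin{enumerate}
\item\label{it:1} The group $\Inn(G)\St(L)$ is linear if and only if $\G$ has no
dominated edge. In particular, if $\G$ has a dominated edge then $\cSt(L)$ and
$\Aut(G)$ are not linear over any field.
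\item\label{it:2} Suppose $b(\G)\le2$. Then $\Conj(G)$ is unitary, and $\cSt(L)$ is
linear if and only if $\G$ has no dominated edge.
\item\label{it:3} Suppose $b(\G)\ge4$. Then $\Conj(G)$ is not unitary.
\item\label{it:4} The group $\cSt(L)$ has an arithmetic subgroup of finite index if
and only if $G\cong\ZZ^k\times(F_2)^m$ for some $k,m\ge0$.
\end{enumerate}
\end{thm}
The next four subsections supply the ingredients, and the proof is completed in
Section \ref{sec:structure}.

\subsection{Dominated edges}\label{sec:obstruction}
\begin{prop}\label{prop:obstruction}
If $\G$ has a dominated edge then no representation of $\Inn(G)\St(L)$, over any
field, is injective on $\Inn(G)$.
\end{prop}
\begin{proof}
Let $x\ne y$ satisfy $x^\perp\subseteq y^\perp$ and let $z\notin y^\perp$. The
transvection $x\mapsto xy$, fixing the other vertices, is an automorphism. It lies in
$\St(L)$, since every closed set containing $x$ contains $y$. Take a representation
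over an algebraically closed field which is injective on $\Inn(G)$, and let
$\tau,\xi,\eta,\zeta$ be the images of the transvection and of
$\iota_x,\iota_y,\iota_z$. Then $\eta$ and $\zeta$ freely generate a free group, and
\begin{equation}\label{eq:heis}
\tau^{-1}\xi\tau=\xi\eta,\qquad [\xi,\eta]=[\tau,\eta]=[\tau,\zeta]=1.
\end{equation}
Each generalised eigenspace of $\eta$ is invariant under $\xi$ and $\tau$, so $\eta$
has determinant $1$ on it. Hence the eigenvalues of $\eta$ are roots of unity. As
$\eta$ has infinite order, the characteristic is zero. Replacing $\tau$ and $\eta$ by
$\tau^m$ and $\eta^m$ preserves \eqref{eq:heis}, so we may assume $\eta$ is unipotent.

Let $\xi_u$ be the unipotent part of $\xi$. Uniqueness of Jordan decomposition gives
$\tau^{-1}\xi_u\tau=\xi_u\eta$. With $A=\log\xi_u$ we obtain
\[\log\eta=\tau^{-1}A\tau-A.\]
Therefore $\Tr(C\log\eta)=0$ for every $C$ in the algebra $\mathcal Z$ of matrices
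commuting with $\tau$. Every element of the two-sided ideal $I$ of $\mathcal Z$
generated by $\log\eta$ thus has trace zero. In characteristic zero this makes $I$ a
nil ideal, hence a nilpotent one. Since $\zeta\in\mathcal Z$, the normal closure of
$\eta$ in $\la\eta,\zeta\ra$ lies in the nilpotent group $1+I$. So
$\la\eta,\zeta\ra$ is soluble, a contradiction.
\end{proof}

\subsection{Invariant representations of amalgams}
\begin{defn}
Let $\cA$ be a group of automorphisms of a group $H$. A representation
$\pi:H\to U(N)$ is \emph{$\cA$-invariant} if $\Tr\pi(h^\beta)=\Tr\pi(h)$ for all
$h\in H$ and $\beta\in\cA$.
\end{defn}
Let $W_\pi$ be the linear span of $\pi(H)$, with inner product
$\la m,m'\ra=\Tr(mm'^*)/N$.

\begin{lem}\label{lem:span}
If $\pi$ is $\cA$-invariant then for each $\beta\in\cA$ there is a unitary algebra
automorphism $U_\beta$ of $W_\pi$ with $U_\beta\pi(h)=\pi(h^\beta)$. If $\pi$ is also
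faithful then $\cA$ is unitary.
\end{lem}
\begin{proof}
The assignment $\pi(h)\mapsto\pi(h^\beta)$ preserves the inner products
$\Tr\pi(gh^{-1})/N$ of a spanning set, so it extends to a unitary map, which is
clearly multiplicative. The homomorphism $\beta\mapsto U_\beta^{-1}$ is injective
when $\pi$ is.
\end{proof}

\begin{lem}\label{lem:bend}
Let $H=H_1*_{H_0}H_2$ be countable, let $\cB$ be a group of automorphisms of $H$
preserving $H_1$ and $H_2$, and let $r:H\to H_0$ be a retraction commuting with $\cB$.
Suppose $H$ has a $\cB$-invariant unitary representation $\pi$ which is injective on
$H_1$ and on $H_2$. Then $H$ has a faithful $\cB$-invariant unitary representation.
\end{lem}
\begin{proof}
Form the orthogonal sum $W_\pi\oplus\CC v_0$, where $v_0$ is a unit vector, and define
a unitary representation $\sigma$ of $H$ on it by
\[\sigma(h)m=\pi(h)\,m\,\pi(r(h))^{-1}\quad(m\in W_\pi),\qquad \sigma(h)v_0=v_0.\]
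Extend each $U_\beta$ by fixing $v_0$. As $\beta$ commutes with $r$, we have
$U_\beta\sigma(h)U_\beta^{-1}=\sigma(h^\beta)$. The identity matrix $v\in W_\pi$ is a
unit vector fixed by $\sigma(H_0)$ and by every $U_\beta$. The same then holds for
the orthonormal vectors $w_\pm=(v\pm v_0)/\sqrt2$. Put
\[\delta(h)=\la\sigma(h)w_+,w_-\ra=\la\sigma(h)w_-,w_+\ra
=\frac12\left(\frac{\Tr\pi(h\,r(h)^{-1})}{N}-1\right).\]
If $h\in H_i\bs H_0$ then $h\,r(h)^{-1}$ is a non-trivial element of $H_i$. The only
element of $U(N)$ with trace $N$ is the identity, so $\delta(h)\ne0$.

Let $p_\pm$ be the orthogonal projection onto $\CC w_\pm$, and for $|z|=1$ let
\[R_z=zp_++z^{-1}p_-+(1-p_+-p_-).\]
This unitary operator commutes with $\sigma(H_0)$ and with every $U_\beta$. Hence
there is a unitary representation $\sigma_z$ of $H$ equal to $\sigma$ on $H_1$ and to
$R_z\sigma R_z^{-1}$ on $H_2$. The identity
$U_\beta\sigma_z(h)U_\beta^{-1}=\sigma_z(h^\beta)$ holds on both factors, so on $H$,
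and $\sigma_z$ is $\cB$-invariant.

An element $h$ which is conjugate into neither factor is conjugate to a product
$g_1h_1\cdots g_kh_k$ with $k\ge1$, $g_i\in H_1\bs H_0$ and $h_i\in H_2\bs H_0$. Then
$\Tr\sigma_z(h)$ is a Laurent polynomial in $z$, whose coefficient of $z^{2k}$ is
\[\Tr\prod_{i=1}^k\sigma(g_i)\,p_+\,\sigma(h_i)\,p_-=\prod_{i=1}^k\delta(g_i)\delta(h_i)\ne0.\]
So $\sigma_z(h)=1$ for only finitely many $z$. As $H$ is countable, some $\sigma_z$
kills no such $h$, and $\sigma_z\oplus\pi$ is the required representation.
\end{proof}

\subsection{Graphs of branching number at most two}
The hypothesis on $b(\G)$ need not pass to full subgraphs. We therefore keep $\G$
fixed and argue by induction over subsets of $X$, always taking components in $\G$.

\begin{lem}\label{lem:split}
Suppose $b(\G)\le2$ and $Y\subseteq X$ is not a simplex. Then $Y=U\cup V$ for proper
subsets $U,V$ such that
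\begin{enumerate}
\item no edge joins $U\bs V$ to $V\bs U$;
\item if $w\in V\bs U$ then $U\bs w^\perp$ lies in one component of $\G\bs w^\perp$;
\item if $w\in U\bs V$ then $V\bs w^\perp$ lies in one component of $\G\bs w^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $S\subseteq X$ minimal such that $Y$ meets at least two components of
$\G\bs S$. Such sets exist: take the complement of two non-adjacent vertices of $Y$.
Let $C_1,\dots,C_k$ be the components which meet $Y$. Every $s\in S$ has a neighbour
in every $C_j$, since otherwise $C_j$ would remain a component after removing $s$
from $S$, contrary to minimality. Consequently, if $w\in C_i$ and $j\ne i$, then
\begin{equation}\label{eq:conn}
C_j\cup(S\bs w^\perp)\ \text{ is connected and disjoint from } w^\perp.
\end{equation}
At most two of the $C_j$ meet $S^\perp$, so we may number them so that either $k=2$
or $C_1\cap S^\perp=\emptyset$. Put $U=Y\cap(C_1\cup S)$ and $V=Y\bs C_1$. These are
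proper subsets of $Y$ and the first condition holds. The second is \eqref{eq:conn}
with $j=1$.

For the third let $w\in U\bs V\subseteq C_1$. The sets \eqref{eq:conn} with $j\ge2$
cover $V\bs w^\perp$. If $k=2$ there is just one of them. Otherwise
$w\notin S^\perp$, so they share the non-empty set $S\bs w^\perp$ and their union is
connected.
\end{proof}

Every $\phi\in\Conj(G)$ preserves $\ker r_Y$, and so induces an automorphism $\phi_Y$
of $G(Y)$. Let $\cA_Y$ be the group of all the $\phi_Y$. It contains $\Inn(G(Y))$ and
is generated by the maps $\alpha_C(w)_Y$ with $w\in Y$; such a map conjugates
$C\cap Y$ by $w$ and fixes the rest of $Y$. For $U\subseteq Y$ and $g\in G(Y)$,
\begin{equation}\label{eq:equiv}
r_U(g^{\phi_Y})=r_U(g)^{\phi_U}.
\end{equation}
In particular, if $\phi_Y$ maps $G(U)$ into itself, then it restricts to $\phi_U$ and
commutes with $r_U$.

\begin{prop}\label{prop:unitary}
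If $b(\G)\le2$ then, for all $Y\subseteq X$, the group $G(Y)$ has a faithful
$\cA_Y$-invariant unitary representation. Hence $\Conj(G)$ is unitary.
\end{prop}
\begin{proof}
We use induction on $|Y|$. If $Y$ is a simplex then $\cA_Y$ is trivial and the free
Abelian group $G(Y)$ embeds in $U(1)$. Otherwise take $U,V$ from Lemma
\ref{lem:split}, so that
\[G(Y)=G(U)*_{G(U\cap V)}G(V).\]
Let $\cB$ be the subgroup of $\cA_Y$ preserving both $G(U)$ and $G(V)$.

We claim that $\cA_Y$ is generated by $\cB$ and $\Inn(G(Y))$. Consider a generator
$\beta=\alpha_C(w)_Y$. If $w\in U\cap V$ then $\beta\in\cB$. If $w\in U\bs V$ then
$V\bs w^\perp$ is disjoint from $C$ or contained in $C$, so $\beta$ or
$\beta\iota_w^{-1}$ fixes $V$ pointwise. Both maps preserve $G(U)$, as $w\in U$, so
one of them lies in $\cB$. The case $w\in V\bs U$ is symmetric, and the claim follows.

Let $\pi_U$ and $\pi_V$ be given by induction. By \eqref{eq:equiv} the representation
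$(\pi_U\circ r_U)\oplus(\pi_V\circ r_V)$ of $G(Y)$ is $\cA_Y$-invariant, and it is
injective on $G(U)$ and on $G(V)$. The group $\cB$ preserves $G(U\cap V)$, so
commutes with $r_{U\cap V}$. Lemma \ref{lem:bend} now gives a faithful
$\cB$-invariant unitary representation of $G(Y)$. Inner automorphisms preserve traces,
so by the claim it is $\cA_Y$-invariant. The last statement is Lemma \ref{lem:span}
with $Y=X$.
\end{proof}

\subsection{Graphs of branching number at least four}
Let $F_n$ have basis $x_1,\dots,x_n$, and for $i\ne j$ let $\alpha_{ij}$ be the
generator of $\Conj(F_n)$ which conjugates $x_j$ by $x_i$.

\begin{lem}\label{lem:restrict}
Let $b(\G)\ge n\ge2$. If $\Conj(G)$ is linear, or unitary, then so is $\Conj(F_n)$.
\end{lem}
\begin{proof}
Choose $S$ and vertices $x_1,\dots,x_n\in S^\perp$ in distinct components
$C_1,\dots,C_n$ of $\G\bs S$. They generate a copy of $F_n$, which meets the centre of
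$G$ trivially. For $i\ne j$ the set $C_j$ is a component of $\G\bs x_i^\perp$, and
$\alpha_{C_j}(x_i)$ restricts to $\alpha_{ij}$. Let $P$ be the group generated by
these automorphisms, and let $\rho$ be a faithful representation of $\Conj(G)$. Then
$P$ acts by conjugation on the span of $\{\rho(\iota_g):g\in F_n\}$, unitarily if
$\rho$ is unitary. The kernel of this action is the kernel of the surjection
$P\to\Conj(F_n)$.
\end{proof}

The argument for $F_4$ rests on a fact about three Hermitian matrices. In the next
two proofs, square brackets between operators denote Lie brackets unless group
commutators are specified.

\begin{lem}\label{lem:pencil}
Let $D_1,D_2,D_3$ be Hermitian operators acting irreducibly on a finite-dimensional
space $M\neq0$. Suppose that
\begin{enumerate}
\item[\rm(a)] $D(t)=t_1D_1+t_2D_2+t_3D_3$ is invertible for all $t\in(\CC\bs\{0\})^3$;
\item[\rm(b)] there are operators $T_{ij}$ such that, whenever
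$\{i,j,k\}=\{1,2,3\}$, we have $D_i=T_{ij}+T_{ik}$ and $T_{ij}$ commutes with $D_i$
and $D_k$.
\end{enumerate}
Then one of the $D_i$ is zero.
\end{lem}
\begin{proof}
By (b), $[T_{ij},D_j]=[D_i,D_j]$. It follows that the three operators
$H_{ij}(t)=t_iT_{ij}+t_jT_{ji}$, with $i<j$, commute with $D(t)$. Their sum is $D(t)$.

\emph{Step 1. Each irreducible factor $F$ of $\det(z-D(t))$ is independent of one of
$t_1,t_2,t_3$.} Regard the $t_i$ as indeterminates, let $K$ be an algebraic closure of
$\CC(t_1,t_2,t_3)$, and let $O$ be the integral closure of $\CC[t_1,t_2,t_3]$ in $K$.
If $\lambda\in K$ is an eigenvalue of $D(t)$, taking traces on its generalised
eigenspace gives
\[\lambda=f_{12}+f_{13}+f_{23},\]
where $f_{ij}$ is an average of eigenvalues of $H_{ij}(t)$. In particular $f_{ij}$ is
integral over $\CC[t_i,t_j]$.

We take $F$ monic in $z$; it is homogeneous. By (a), $\det D(t)$ is a non-zero
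multiple of a monomial. Hence so is $F|_{z=0}$, which has positive degree. Renumber
so that $t_3$ divides it. Let $\mathfrak p$ be a prime of $O$ lying over $(t_3)$. Then
some root $\lambda$ of $F$ lies in $\mathfrak p$. For $i=1,2$, the eigenvalues of
$H_{i3}(t)$ reduce modulo $\mathfrak p$ to those of $t_iT_{i3}$, so
$f_{i3}\equiv c_it_i$ for some $c_i\in\CC$. Thus $f_{12}+c_1t_1+c_2t_2$ lies in
$\mathfrak p$. It is integral over $\CC[t_1,t_2]$, which meets $\mathfrak p$ in zero,
so it is zero. Therefore
\[\lambda/t_3=g_1+g_2,\qquad g_i=(f_{i3}-c_it_i)/t_3,\]
and $g_i$ is algebraic over $\CC(s_i)$, where $s_i=t_i/t_3$.

Suppose neither $g_i$ is constant. The ring $B_i=\CC[s_i^{\pm1},g_i]$ is the
coordinate ring of an irreducible affine curve, on which $g_i$ takes all but finitely
many complex values. The map $B_1\otimes_\CC B_2\to K$ is injective, since its source
is a domain of dimension two and its image has transcendence degree two. So the
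identity $\det(g_1+g_2-D(s_1,s_2,1))=0$ holds on the product of the two curves. This
product has a point where $g_1+g_2=0$, and $s_1s_2\ne0$ there, contradicting (a).
Hence some $g_i$ is constant. Then $\lambda$ is algebraic over the field generated by
the two variables other than $t_i$, and its minimal polynomial $F$ does not involve
$t_i$.

\emph{Step 2. The largest eigenvalue.} Fix a real point $t$, with non-zero
coordinates, at which the product of the distinct factors $F$ has only simple roots.
Let $\lambda$ be the largest eigenvalue of $D(t)$, and $E$ its eigenspace. Renumber so
that the factor with root $\lambda$ does not involve $t_3$. Then for all small real
$s$ the largest eigenvalue of $D(t)+sD_3$ is still $\lambda$, with the same
multiplicity. For a unit vector $v\in E$ we get
$\lambda+s\la D_3v,v\ra\le\lambda$ for both signs of $s$, so $\la D_3v,v\ra=0$. Hence
$v$ maximises the Hermitian form of $D(t)+sD_3$, so is a $\lambda$-eigenvector of it.
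Thus $D_3E=0$, and $E$ is the $\lambda$-eigenspace of $D(t)+sD_3$.

It follows that, for $i=1,2$ and all small $s$, the space $E$ is invariant under
$t_iT_{i3}+(t_3+s)T_{3i}$. So it is invariant under $T_{13}$ and $T_{23}$. Put
$E_0=E$ and $E_{n+1}=E_n+D_1E_n+D_2E_n$. The operators $T_{13},T_{23}$ commute with
$D_1,D_2$, so preserve each $E_n$. By (b),
\[E_{n+1}\subseteq E_n+T_{12}E_n+T_{21}E_n.\]
As $T_{12}$ and $T_{21}$ commute with $D_3$, induction gives $D_3E_n=0$ for all $n$.
The union of the $E_n$ is therefore invariant under all three $D_i$. So it is $M$, and
$D_3=0$.
\end{proof}

\begin{prop}\label{prop:four}
For every homomorphism $\rho:\Conj(F_4)\to U(N)$ there is $m\ge1$ such that $\rho$
kills the inner automorphism defined by the group commutator
$[[[x_1^m,x_2^m],x_3^m],x_4^m]$. In particular $\Conj(F_4)$ is not unitary.
\end{prop}
\begin{proof}
Let $\Lambda$ be the group generated by the eigenvalues of all $\rho(\alpha_{ij})$.
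Choose $m$ such that the group $\Lambda^m$ of $m$th powers is torsion-free, and an
injective homomorphism $\ell:\Lambda^m\to\RR$. Applying $\ell$ to eigenvalues, and
keeping eigenspaces, define Hermitian matrices
\[B_{ij}=\ell(\rho(\alpha_{ij})^m),\qquad A_i=\ell(g_i),\quad\text{where } g_i=\rho(\iota_{x_i})^m.\]
For fixed $i$ the $\alpha_{ij}$ commute and have product $\iota_{x_i}$. Also
$\alpha_{ij}$ commutes with $\iota_{x_k}$ for $k\ne j$. Therefore
\begin{equation}\label{eq:system}
A_i=\sum_{j\ne i}B_{ij},\qquad [B_{ij},A_k]=0\ \ (k\ne j),\qquad [B_{ij},A_j]=[A_i,A_j].
\end{equation}

For $i\le3$ let $D_i=\ad A_i$, a Hermitian operator on the space of $N\times N$
matrices. The unital algebra $R$ generated by $D_1,D_2,D_3$ is closed under adjoints,
so is semisimple. By \eqref{eq:system}, $D_iA_4=(\ad B_{i4})A_4$ and $\ad B_{i4}$
commutes with $R$. So if $u\in R$ kills $A_4$ then so does $uD_i$: the annihilator of
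$A_4$ in $R$ is a two-sided ideal.

Let $e$ be a primitive central idempotent of $R$ with $eA_4\ne0$, and identify $eR$
with $\End(M)$ for an irreducible invariant subspace $M$. As $eR$ is simple, the map
$u\mapsto uA_4$ is injective on it. We claim that some $D_i$ vanishes on $M$. We may
suppose that they do not all vanish. Their common kernel in $M$ is then zero, so
$Q=D_1^2+D_2^2+D_3^2$ is invertible on $M$. We check the hypotheses of Lemma
\ref{lem:pencil}.

For $i,j\le3$, \eqref{eq:system} gives $D_iB_{4j}=\delta_{ij}D_iA_4$. Hence
$QB_{4j}=D_j^2A_4$, and $eB_{4j}=P_jA_4$, where $P_j=Q^{-1}D_j^2\in\End(M)$. Applying
$D_i$ and using injectivity, we find $D_iP_j=\delta_{ij}D_i$ on $M$. Taking adjoints,
$P_j^*D(t)=t_jD_j$. If all $t_j\ne0$, a vector killed by $D(t)$ is thus killed by
every $D_j$, and is zero. This proves (a).

Now let $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:system}, the bracket with $\ad B_{ij}$ is
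a derivation of $R$ which kills $D_i$ and $D_k$ and sends $D_j$ to $[D_i,D_j]$.
Derivations of $R$ are inner, so some $T_{ij}\in\End(M)$ has these same brackets. For
each $i$ do this for one value of $j$, and set $T_{ik}=D_i-T_{ij}$. Then (b) holds,
and the claim follows.

Since $\ell$ is an injective homomorphism, conjugation by $g_i$ is a scalar on each
eigenspace of $D_i$, and is the identity on $\ker D_i$. So it is a polynomial in $D_i$
with constant term $1$. By the claim, conjugation by the group commutator
$[[g_1,g_2],g_3]$ is an element of $R$ whose component in $eR$ is $e$ whenever
$eA_4\ne0$. It therefore fixes $A_4$, and so fixes $g_4$, which is a polynomial in
$A_4$.
\end{proof}

Thus the welded braid groups on four or more strands, which contain $\Conj(F_4)$, are
not unitary. The classical braid groups, in contrast, are unitary \cite{Bu}.

\subsection{The structure of $\cSt(L)$}\label{sec:structure}
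\begin{lem}\label{lem:product}
If $\G$ has no dominated edge then $\St(L)$ has a subgroup $\Theta$ of finite index
which centralises $\Conj(G)$. Hence $\Conj(G)\times\Theta$ has finite index in
$\cSt(L)$.
\end{lem}
\begin{proof}
Let $Z=X^\perp$ and $G_0=G(X\bs Z)$, so $G=G_0\times G(Z)$. For $x\notin Z$ the
hypothesis gives $\cl(x)=\{x\}\cup Z$. So each element of $\St(L)$ sends $x$ to
$x^{\pm1}$ modulo the centre $G(Z)$, and the subgroup $\Theta$ acting trivially on
$G/G(Z)$ has finite index. An element of $\Theta$ preserves $G(Z)$ and acts on $G_0$
by $g\mapsto g\chi(g)$, for a homomorphism $\chi:G_0\to G(Z)$. It commutes with
$\Conj(G)$, because this group preserves $G_0$, fixes $G(Z)$ pointwise and acts
trivially on the abelianisation of $G_0$. Now apply Theorem \ref{thm:DKR}.
\end{proof}

For the statement on arithmeticity we use the following known facts. A \emph{lattice}
here is an irreducible lattice in a connected semisimple Lie group with trivial centre
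and no compact factors.
\begin{enumerate}
\item[(A)] An arithmetic group has a subgroup of finite index admitting finitely many
surjections onto lattices, with soluble common kernel. (Divide the algebraic group by
its radical and project to the $\QQ$-simple factors; see \cite[Chapter 4]{PR}.) The
same then holds for every smaller subgroup of finite index.
\item[(B)] In a lattice of real rank at least two, no normal subgroup maps onto $\ZZ$,
by Margulis's normal subgroup theorem \cite{Ma}. In a lattice of real rank one,
centralisers of elements of infinite order are virtually nilpotent, so there is no
subgroup $F_2\times\ZZ$.
\item[(C)] Let $K$ have finite index in a non-Abelian, directly indecomposable
partially commutative group. Then any finite family of non-trivial normal subgroups of
$K$ has insoluble intersection. Indeed every non-trivial normal subgroup of $K$ is
acylindrically hyperbolic, so is neither soluble nor a direct product of two infinite
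groups \cite[Sections 7 and 8]{Os}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is a dominated edge then Proposition \ref{prop:obstruction} applies. If not,
then by Lemma \ref{lem:product} the groups $\Inn(G)\St(L)$ and $\cSt(L)$ contain
$\Inn(G)\times\Theta$ and $\Conj(G)\times\Theta$, respectively, with finite index.
Both $\Theta$ and $\Inn(G)\cong G_0$ are linear over $\ZZ$. This proves \ref{it:1}
and, with Proposition \ref{prop:unitary}, also \ref{it:2}. Statement \ref{it:3}
follows from Lemma \ref{lem:restrict} and Proposition \ref{prop:four}.

Each of the two conditions in \ref{it:4} excludes dominated edges, the first by
\ref{it:1}, so assume there are none. Decompose the graph of $G_0$ into its join
factors $\G_1,\dots,\G_m$. The corresponding groups $G_i$ are non-Abelian and directly
indecomposable, and $\Conj(G)=\prod_i\Conj(G_i)$. If each $G_i$ is $F_2$ then
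$\Conj(G_i)=\Inn(F_2)$ is isomorphic to a subgroup of finite index in
$\operatorname{SL}(2,\ZZ)$. So $\Conj(G)\times\Theta$ is arithmetic, by Theorem
\ref{thm:DKR}.

Conversely let $\Sigma\le\Conj(G)\times\Theta$ be a subgroup of finite index as in
(A). Fix $i\ge1$, and put $P=\Sigma\cap\Conj(G_i)$ and $K=\Sigma\cap\Inn(G_i)$. By
(C), one of the surjections in (A) is injective on $K$. Its kernel in $P$ then
centralises $K$, so fixes a subgroup of finite index in $G_i$ pointwise, so is trivial
by uniqueness of roots. Thus $P$ embeds as a normal subgroup of a lattice. If $Y$
consists of two non-adjacent vertices of $\G_i$ then $\Conj(G_i)$ maps onto
$\cA_Y\cong F_2$, so $P$ maps onto $\ZZ$. By (B) the lattice has rank one, and
$\Conj(G_i)$ contains no $F_2\times\ZZ$.

If $\G_i$ had an edge $xy$, there would be a vertex $z\in x^\perp\bs y^\perp$,
necessarily in $\G_i$, giving the subgroup
$\la\iota_y,\iota_z\ra\times\la\iota_x\ra$. So $G_i$ is free. Rank three or more would
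give the subgroup $\la\iota_{x_1},\iota_{x_2}\ra\times\la\alpha_{13}\ra$. Hence
$G_i\cong F_2$.
\end{proof}

We draw two consequences for the full automorphism group.

\begin{cor}\label{cor:aut}
Suppose $b(\G)\le2$, and that no distinct non-adjacent vertices $x,y$ satisfy
$x^\perp\bs\{x\}\subseteq y^\perp$. Then $\Aut(G)$ is linear if and only if $\G$ has
no dominated edge.
\end{cor}
\begin{proof}
By \cite{La}, $\Aut(G)$ is generated by $\Conj(G)$, inversions, graph automorphisms and
the transvections $x\mapsto xy$ with $x^\perp\bs\{x\}\subseteq y^\perp$. Under the
hypothesis all these transvections lie in $\St(L)$, as do the inversions. The graph
automorphisms normalise $\cSt(L)$, which therefore has finite index in $\Aut(G)$.
\end{proof}

For instance, let $\G$ consist of two pentagons, either disjoint or with one vertex in
common. Both graphs have SILs, and in both cases $\Aut(G)$ is linear. It is even
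unitary, since $\St(L)$ is finite.

\begin{cor}
Let $\G$ be chordal, for example a forest. Then $\Aut(G)$ is linear if and only if
$G\cong\ZZ^k$ or $G\cong F_2\times\ZZ^k$ for some $k\ge0$.
\end{cor}
\begin{proof}
Suppose some component of $\G\bs X^\perp$ has an edge. By Dirac's theorem \cite{Di}
this component has a vertex $x$ whose neighbours in it form a simplex, and $x$
together with any of these neighbours is a dominated edge of $\G$. Otherwise
$G=F_n\times\ZZ^k$ with $n\ne1$. Then $\Aut(G)$ contains $\Aut(F_n)$ and, acting on
the central quotient and on the abelianisation, embeds in
$\Aut(F_n)\times\GL(n+k,\ZZ)$. Finally $\Aut(F_n)$ is linear over $\CC$ for $n\le2$
\cite{DFG,Kr}, and is not linear for $n\ge3$ \cite{FP}.
\end{proof}

\subsection{Branching number three}
One might hope to close the gap between statements \ref{it:2} and \ref{it:3} of
Theorem \ref{thm:main} by proving Proposition \ref{prop:four} in rank three, with the
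word $[[x_1^m,x_2^m],x_3^m]$. That statement is false.

\begin{exam}
Let $l_q$ and $r_q$ be left and right multiplication by a quaternion $q$. On
$\RR^8=\mathbb H\oplus\mathbb H$ take the skew operators $a=(l_i,l_i)$ and
$b=(l_j,r_i)$. Apply $1,a,b,ab$ to $e_0=(1,0)$ and to $f_0=(0,(1+j)/\sqrt2)$, to get
an orthonormal basis $e_0,\dots,e_3,f_0,\dots,f_3$. For $s\in\RR^4$ let $J_s$ send
$e_n$ to $s_nf_n$ and $f_n$ to $-s_ne_n$, and put $c=J_{(2,0,0,0)}$. Then
\begin{gather*}
a=(r_i,l_i)+(l_i-r_i,0),\qquad b=(r_j,r_i)+(l_j-r_j,0),\\
c=J_{(1,1,-1,-1)}+J_{(1,-1,1,1)}.
\end{gather*}
In each sum the two terms commute. The terms of $a$ commute with $b$ and $c$
respectively, those of $b$ with $a$ and $c$, and those of $c$ with $a$ and $b$.

For real $\theta$ send $x_1,x_2,x_3$ to $\exp\theta a$, $\exp\theta b$,
$\exp\theta c$. Each $\alpha_{ij}$ is then induced by conjugation by $\exp\theta T$,
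where $T$ is one of the six terms, so this representation of $F_3$ is
$\Conj(F_3)$-invariant. By Lemma \ref{lem:span} it yields a unitary representation of
$\Conj(F_3)$. The Lie bracket $[[a,b],c]$ sends $f_0$ to $-4e_3$, so it does not
commute with $c$. Hence, for each $m$, the image of $[[x_1^m,x_2^m],x_3^m]$ fails to
commute with that of $x_3$ for small $\theta\ne0$, and so, by analyticity, for all but
countably many $\theta$. For suitable $\theta$, therefore, none of the corresponding
inner automorphisms is killed.
\end{exam}

We do not know whether $\Conj(F_3)$ is unitary, or whether $\Conj(F_n)$ is linear for
any $n\ge3$.

\end{document}
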